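\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{forest}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\asc}{\mathsf{asc}}
\DeclareMathOperator{\des}{\mathsf{des}}
\DeclareMathOperator{\wt}{\mathsf{wt}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\la}{\bar{\lambda}}
\newcommand{\ld}{\lambda}
\newcommand{\ra}{\bar{\rho}}
\newcommand{\rd}{\rho}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Smirnov trees by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Konvalinka and Tewari used a bijection with fifteen cases to prove a functional equation for the ascent-descent generating function of Smirnov trees, and deduced that this function is $e$-positive.
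We give a one-page proof that relies on no earlier result.
Removing the root of a tree leads to two factorizations, and their quotients telescope.
We also obtain a closed formula for the coefficients in the $e$-basis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Counting words by descents is a classical problem that goes back to MacMahon \cite{MacMahon}.
A word is the same thing as a labeled binary tree without left edges, so it is natural to ask how much of the classical theory survives when branching is allowed.

Gessel found a functional equation for binary trees with distinct labels, counted by left and right ascents and descents.
Proofs were later given by Kalikow \cite{Kalikow} and Drake \cite{Drake}, and Bernardi \cite{Bernardi} explained the connection with hyperplane arrangements.
Gessel, Griffin and Tewari \cite{GGT} allowed repeated labels and showed that the generating function for trees arises from the one for words by a recursive substitution, which makes it Schur positive.
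One of their two proofs goes through marked trees, increasing trees and an identity of MacMahon, and the other is bijective.

For words, forbidding equal adjacent letters improves Schur positivity to $e$-positivity.
Such words are called Smirnov words.
Their enumerator was computed by Carlitz, Scoville and Vaughan \cite{CSV}, and the version with descents is in the work of Shareshian and Wachs \cite[Theorems C.3 and C.4]{SW}; see \cite{EW} for the history.
Konvalinka and Tewari \cite{KT} discovered the right analogue for trees.
Their proof, the only one we have found in the literature, grows a tree one letter at a time according to five rules divided into fifteen cases, and inverts this procedure by a second case analysis.
They then derive $e$-positivity from the formula for words.
This leaves two questions.
\begin{enumerate}
\item Can their functional equation be read off from the decomposition of a tree at its root?
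\item If so, can the formula for words be obtained along the way instead of being assumed?
\end{enumerate}

We show that both answers are yes.
A labeled binary tree is \emph{Smirnov} if every node that shares its label with a child has two children, the left one having a larger label than the right one.
Let $G$ be the generating function of Smirnov trees in which $x_i$ marks nodes labeled $i$, and $\la,\ld,\ra,\rd$ mark left ascents, left descents, right ascents and right descents.
Precise conventions are in Subsection~\ref{subsec:trees}.
Throughout, we write
\[
s\coloneqq\ra\la G+\ra+\la,\qquad t\coloneqq\rd\ld G+\rd+\ld .
\]
The following three statements are Theorems 1.1--1.3 of \cite{KT}, the first being the main one.

\begin{theorem}\label{thm:main}
With $\cW_n$ denoting the set of Smirnov words of length $n$,
\[
G=\sum_{n\geq1}\sum_{w\in\cW_n}s^{\asc(w)}\,t^{\des(w)}\,x_{w_1}\cdots x_{w_n}.
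\]
\end{theorem}

Let $e_n$ be the $n$th elementary symmetric function, and let $E(z)\coloneqq\sum_{n\geq0}e_nz^n=\prod_{i}(1+zx_i)$.

\begin{theorem}\label{thm:epos}
The series $G$ is symmetric and $e$-positive.
\end{theorem}

\begin{theorem}\label{thm:product}
We have
\[
\frac{(1+\ra G)(1+\la G)}{(1+\rd G)(1+\ld G)}=\frac{E(s)}{E(t)}.
\]
\end{theorem}

In \cite{KT}, Theorem~\ref{thm:product} is a consequence of Theorem~\ref{thm:main}.
We go in the opposite direction.
Our observation is that each factor $(1+sx_i)/(1+tx_i)$ of $E(s)/E(t)$ is a quotient of consecutive terms of one sequence, built by sorting trees according to the label of the root.
Theorem~\ref{thm:product} is then a telescoping product.
It contains the formula for words as the special case $\la=\ld=0$, and comparing it with this special case gives Theorem~\ref{thm:main}.

Two ingredients of this plan are not new.
For words, sorting by an end letter and solving the resulting recurrence by a product is a classical technique; see \cite{Carlitz,CSV} for formulas of this kind.
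The comparison of a product formula for trees with one for words is used in \cite{GGT} and, in the reverse direction, in \cite{KT}.
What we add is the pair of factorizations in Theorem~\ref{thm:key}, which makes the product telescope for trees.

\medskip

\textbf{Outline of the article:}
Section~\ref{sec:background} fixes notation.
In Section~\ref{sec:telescoping} we state the factorizations, deduce Theorems~\ref{thm:main}--\ref{thm:product}, and compute the $e$-expansion of $G$.
In Section~\ref{sec:details} we verify the factorizations, and we recover the finer enumerative information carried by the bijection of \cite{KT}.
The whole proof of Theorem~\ref{thm:main} consists of Subsections~\ref{subsec:outline} and~\ref{subsec:root}.

\section{Background}\label{sec:background}

We work in the ring $\cR$ of formal power series in $\x=\{x_1,x_2,\dots\}$ over $\mathbb{Q}[\ra,\rd,\la,\ld]$.
Degrees and constant terms refer to $\x$.
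The ring $\cR$ is an integral domain, and a series with constant term $1$ is invertible in it.

\subsection{Words}\label{subsec:words}

For a word $w=w_1\dots w_n$ in the positive integers, $\asc(w)$ counts the indices $j$ with $w_j\leq w_{j+1}$, and $\des(w)$ counts those with $w_j>w_{j+1}$.
The word is \emph{Smirnov} if $w_j\neq w_{j+1}$ for all $j$.
Put $\x_w\coloneqq x_{w_1}\cdots x_{w_n}$ and
\[
W(p,q)\coloneqq\sum_{n\geq1}\sum_{w\in\cW_n}p^{\asc(w)}q^{\des(w)}\x_w .
\]
The coefficient of each monomial in $\x$ is a polynomial in $p$ and $q$, so we may substitute any elements of $\cR$ for $p$ and $q$.
Theorem~\ref{thm:main} says that $G=W(s,t)$.

\subsection{Smirnov trees}\label{subsec:trees}

All trees are finite, nonempty, rooted and labeled by positive integers.
Each node has at most one left child and at most one right child.
A node labeled $i$ has weight $x_i$, and the edge joining it to a child labeled $j$ has the weight shown below.
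\[
\begin{array}{c|ccc}
 & j<i & j=i & j>i\\ \hline
\text{left child} & \la & \la & \ld\\
\text{right child} & \rd & \ra & \ra
\end{array}
\]
Multiplying over all nodes and edges of a tree $T$ gives its weight $\wt(T)$.

Call a node labeled $i$ \emph{good} if one of the following holds:
\begin{itemize}
\item[(a)] it has no child labeled $i$;
\item[(b)] it has a left child labeled $i$ and a right child with label less than $i$;
\item[(c)] it has a right child labeled $i$ and a left child with label greater than $i$.
\end{itemize}
The Smirnov trees are those in which every node is good.
They form a set $\cT$, and $G=\sum_{T\in\cT}\wt(T)$.

\begin{example}
The tree in Figure~\ref{fig:tree} is Smirnov, since its root is of type (b) and its other nodes are of type (a).
Its weight is $\ra\rd\la\ld\,x_1x_2^2x_3x_4$.
Its mirror image is not Smirnov.
\end{example}

\begin{figure}[ht]
\centering
\scalebox{0.8}{\begin{forest}
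for tree={circle,draw,l sep=8pt,s sep=18pt}
[2 [2 [,phantom][3]] [1 [4][,phantom]]]
\end{forest}}
\caption{A Smirnov tree on five nodes.}
\label{fig:tree}
\end{figure}

\section{Telescoping and applications}\label{sec:telescoping}

\subsection{Outline of the computation}\label{subsec:outline}

A monomial involves only finitely many variables, so it suffices to prove our identities with $x_i=0$ for $i>N$, where $N\geq1$ is arbitrary.
Here and in Section~\ref{sec:details} we therefore use only the labels $1,\dots,N$.

Let $G_i$ be the total weight of the Smirnov trees with root label $i$.
Write $G_i=x_iD_i$, and note that $D_i$ has constant term $1$.
We abbreviate $G_{\leq i}\coloneqq\sum_{j\leq i}G_j$, and similarly for other inequalities and other sequences.
For $0\leq i\leq N$, set
\[
L_i\coloneqq1+\la G_{\leq i}+\ld G_{>i},\qquad
R_i\coloneqq1+\rd G_{\leq i}+\ra G_{>i}.
\]
At the two ends of these sequences we have
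\begin{equation}\label{eq:ends}
\begin{aligned}
L_NR_0&=(1+\la G)(1+\ra G)=1+sG,\\
L_0R_N&=(1+\ld G)(1+\rd G)=1+tG.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:key}
For $1\leq i\leq N$,
\[
(1+sx_i)D_i=L_iR_{i-1}\qquad\text{and}\qquad(1+tx_i)D_i=L_{i-1}R_i .
\]
\end{theorem}

\noindent The proof, given in Subsection~\ref{subsec:root}, amounts to removing the root and expanding two products.
We first show how the main results follow.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Divide the first identity of Theorem~\ref{thm:key} by the second and multiply over $i$:
\[
\frac{E(s)}{E(t)}=\prod_{i=1}^N\frac{1+sx_i}{1+tx_i}
=\prod_{i=1}^N\frac{L_i}{L_{i-1}}\cdot\frac{R_{i-1}}{R_i}
=\frac{L_NR_0}{L_0R_N}.
\]
Now apply \eqref{eq:ends}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:product} says that $(1+sG)E(t)=(1+tG)E(s)$, that is,
\begin{equation}\label{eq:linear}
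\bigl(sE(t)-tE(s)\bigr)\,G=E(s)-E(t).
\end{equation}
Set $\la=\ld=0$.
Only trees without left edges survive, and such a tree is Smirnov exactly when its labels, read from the root, form a Smirnov word.
Thus $G,s,t$ become $W(\ra,\rd),\ra,\rd$, and \eqref{eq:linear} becomes
\[
\bigl(\ra E(\rd)-\rd E(\ra)\bigr)\,W(\ra,\rd)=E(\ra)-E(\rd).
\]
This is an identity in the indeterminates $\ra$ and $\rd$, so we may replace them by the original series $s$ and $t$.
It follows that \eqref{eq:linear} also holds with $W(s,t)$ in place of $G$.
The factor $sE(t)-tE(s)$ is nonzero, because its constant term is $\ra+\la-\rd-\ld$.
Hence $G=W(s,t)$.
\end{proof}

\subsection{$e$-positivity and a closed formula}\label{subsec:epos}

We return to infinitely many variables.
With $\sigma\coloneqq\ra\la y+\ra+\la$ and $\tau\coloneqq\rd\ld y+\rd+\ld$, define polynomials
\[
\phi_n(y)\coloneqq\sum_{j=0}^{n-1}\sigma^j\tau^{n-1-j}+y\sum_{j=1}^{n-1}\sigma^j\tau^{n-j}\qquad(n\geq1).
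\]

\begin{proof}[Proof of Theorem~\ref{thm:epos}]
Expanding $E(s)$ and $E(t)$ in \eqref{eq:linear} gives
\[
(s-t)G=\sum_{n\geq1}\bigl(s^n-t^n+(s^nt-st^n)G\bigr)e_n .
\]
We cancel $s-t$ and obtain
\begin{equation}\label{eq:recursion}
G=\sum_{n\geq1}\phi_n(G)\,e_n .
\end{equation}
The degree $d$ part of the right-hand side involves only the parts of $G$ of degree less than $d$.
By induction on $d$, the series $G$ is a combination of products of the $e_n$, with coefficients that are polynomials in $\ra\la$, $\ra+\la$, $\rd\ld$ and $\rd+\ld$ over the nonnegative integers.
\end{proof}

In \cite[Theorem 3.4]{KT} these coefficients are described as sums over certain weighted trees, called bleeding trees.
Equation \eqref{eq:recursion} gives them in closed form.

\begin{theorem}\label{thm:coefficients}
Let $\pi=(\pi_1,\dots,\pi_k)$ be a nonempty partition with $m_j$ parts equal to $j$.
The coefficient of $e_\pi$ in $G$ is
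\[
\frac{(k-1)!}{m_1!\,m_2!\cdots}\;[y^{k-1}]\,\phi_{\pi_1}(y)\cdots\phi_{\pi_k}(y).
\]
\end{theorem}

\begin{proof}
We use Lagrange inversion \cite[Theorem 5.4.2]{EC2}: if $\varphi(y)$ is a power series over a field of characteristic zero and $\varphi(0)\neq0$, then the solution $Y(z)$ of $Y=z\varphi(Y)$ satisfies $[z^k]Y=\frac1k[y^{k-1}]\varphi(y)^k$.
Take $\varphi(y)=\sum_{n\geq1}\phi_n(y)e_n$, over the fraction field of $\cR$.
Then $[z^k]Y$ is a combination of the $e_\pi$ with $k$ parts, so $Y(1)$ is a well-defined element of $\cR$ with constant term $0$.
It satisfies the recursion \eqref{eq:recursion}, and therefore equals $G$.
Finally, $e_\pi$ arises in $\varphi(y)^k$ from the $k!/(m_1!\,m_2!\cdots)$ orderings of its parts.
\end{proof}

\begin{example}
We have $\phi_1=1$ and $\phi_2=\sigma+\tau+y\sigma\tau$, so the coefficient of $e_{21}$ is
\[
[y]\,\phi_2=\ra\la+\rd\ld+(\ra+\la)(\rd+\ld).
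\]
The coefficient of $e_{321}$ is $2\,[y^2]\,\phi_3\phi_2$.
At $\ra=\rd=\la=\ld=1$ it equals $648$, in agreement with the forty-term polynomial displayed in \cite[Section 3.2]{KT}.
\end{example}

\section{The remaining details}\label{sec:details}

\subsection{Removing the root}\label{subsec:root}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Write $u=G_{<i}$, $g=G_i$ and $v=G_{>i}$, so that $G=u+g+v$.
Put
\[
\ell_i\coloneqq1+\la u+\ld v,\qquad
r_i\coloneqq1+\rd u+\ra v,\qquad
\kappa_i\coloneqq\la\rd u+\ld\ra v .
\]
A tree is Smirnov if and only if its root is good and each of the two subtrees of the root is Smirnov or absent.
Roots of types (a), (b) and (c) contribute $\ell_ir_i$, $\la g\cdot\rd u$ and $\ld v\cdot\ra g$ to $D_i$, respectively.
Therefore
\begin{equation}\label{eq:root}
D_i=\ell_ir_i+\kappa_ig .
\end{equation}
Since $\la r_i+\ra\ell_i+\la\ra g=\kappa_i+s$ and $\ld r_i+\rd\ell_i+\ld\rd g=\kappa_i+t$, we have
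\begin{equation}\label{eq:expand}
\begin{aligned}
L_iR_{i-1}&=(\ell_i+\la g)(r_i+\ra g)=\ell_ir_i+\kappa_ig+sg,\\
L_{i-1}R_i&=(\ell_i+\ld g)(r_i+\rd g)=\ell_ir_i+\kappa_ig+tg .
\end{aligned}
\end{equation}
By \eqref{eq:root} and $g=x_iD_i$, the right-hand sides are $(1+sx_i)D_i$ and $(1+tx_i)D_i$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main}, \ref{thm:epos} and~\ref{thm:product}.

\begin{remark}\label{rem:why}
The first identity explains where $s$ comes from.
The product $L_iR_{i-1}$ counts all ways to hang Smirnov trees below a root labeled $i$, whether or not that root ends up good.
To make it not good, we take a tree with root label $i$ and hang it alone on the right, alone on the left, or opposite an arbitrary second tree.
In the last case the second tree goes on the left if its root label is less than $i$, and on the right otherwise.
The total weight of these choices is $(\ra+\la+\ra\la G)G_i=sG_i$.
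\end{remark}

\subsection{The principal node}\label{subsec:principal}

The bijection of \cite{KT} proves slightly more than Theorem~\ref{thm:main}, as it matches the last letter of a word with a statistic on trees.
We now derive this refinement too.

The \emph{principal path} of a Smirnov tree begins at the root.
From a node of type (b) it passes to the left child.
From any other node it passes to the right child, and it ends if there is none.
Its final node is the \emph{principal node}.
In Figure~\ref{fig:tree}, the labels along this path are $2,2,3$.
Let $P_b$ be the total weight of the Smirnov trees whose principal node has label $b$.

\begin{theorem}\label{thm:principal}
For $1\leq b\leq N$,
\[
P_b=\sum_{n\geq1}\sum_{\substack{w\in\cW_n\\ w_n=b}}s^{\asc(w)}t^{\des(w)}\x_w=\frac{R_0R_N\,G_b}{R_{b-1}R_b}.
\]
\end{theorem}

We need the classical computation for words mentioned in the introduction.

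\begin{lemma}\label{lem:words}
Let $p,q,z_1,\dots,z_N\in\cR$, where each $z_i$ has constant term $0$.
Let $V_b$ be the sum of $p^{\asc(w)}q^{\des(w)}z_{w_1}\cdots z_{w_n}$ over Smirnov words ending in $b$, and let $V=\sum_bV_b$.
Then
\[
V_b=(1+qV)\,\frac{z_b}{1+qz_b}\prod_{i<b}\frac{1+pz_i}{1+qz_i}.
\]
\end{lemma}

\begin{proof}
Deleting the last letter gives $V_i=z_ic_i$, where $c_i=1+pV_{<i}+qV_{>i}$.
The series $C_i=1+pV_{\leq i}+qV_{>i}$ thus satisfy $C_i=(1+pz_i)c_i$ and $C_{i-1}=(1+qz_i)c_i$.
Starting from $C_0=1+qV$, these relations determine $c_1,C_1,c_2,\dots$ in turn and give the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:principal}]
Apply the lemma with $(p,q,z_i)=(s,t,x_i)$.
Then $V=G$ by Theorem~\ref{thm:main}.
By \eqref{eq:ends} and Theorem~\ref{thm:key}, the sum over words equals
\[
L_0R_N\cdot\frac{G_b}{L_{b-1}R_b}\cdot\frac{L_{b-1}R_0}{L_0R_{b-1}}=\frac{R_0R_N\,G_b}{R_{b-1}R_b}.
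\]

Next, cut the principal path of a tree into maximal runs of equal labels.
In a run with label $i$, every node but the last is of type (b) or (c).
Together with its child edges and the subtree hanging off the path, such a node contributes $\kappa_ix_i$.
The last node is of type (a), and together with its left edge and left subtree it contributes $\ell_ix_i$.
By \eqref{eq:root}, the runs with label $i$ have total weight
\[
y_i\coloneqq\frac{\ell_ix_i}{1-\kappa_ix_i}=\frac{G_i}{r_i}.
\]
Consecutive runs are joined by a right edge, their labels form an arbitrary Smirnov word, and the runs can be chosen independently.
So $P_b$ is given by the lemma with $(p,q,z_i)=(\ra,\rd,y_i)$, and again $V=G$.
Since $1+\ra y_i=R_{i-1}/r_i$ and $1+\rd y_i=R_i/r_i$, we get
\[
P_b=R_N\cdot\frac{G_b}{R_b}\cdot\frac{R_0}{R_{b-1}}. \qedhere
\]
\end{proof}

\section{Final remarks}\label{sec:final}

\begin{enumerate}
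\item
Theorem~\ref{thm:principal} implies that $P_b=x_b(1+sP_{<b}+tP_{>b})$, which is the generating function form of \cite[Theorem 3.1]{KT}.
Only finitely many objects have any given weight, so a bijection with the properties listed there exists.
Our argument does not construct one, and for an explicit map we refer to \cite{KT}.

\item
The same proof covers all labeled binary trees.
Let $F$ be the sum of their weights, with an extra factor $\theta$ for each node that is not good, and define $s,t,D_i,L_i,R_i$ using $F$ instead of $G$.
The expansions \eqref{eq:expand} are unchanged.
By the count in Remark~\ref{rem:why}, the right-hand side of \eqref{eq:root} gains the term $\theta sg$.
Theorem~\ref{thm:key} therefore holds with $s-\theta s$ and $t-\theta s$ in place of $s$ and $t$, and telescoping gives
\[
\frac{1+sF}{1+tF}=\frac{E(s-\theta s)}{E(t-\theta s)}.
\]
Comparing with the case $\la=\ld=0$ as before, we find that
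\[
F=\sum_{w}\theta^{\,|\{j\,:\,w_j=w_{j+1}\}|}\,s^{\asc(w)}t^{\des(w)}\x_w ,
\]
where $w$ runs over all nonempty words.
At $\theta=0$ these are Theorems~\ref{thm:product} and~\ref{thm:main}.
At $\theta=1$ they are the two functional equations of Gessel, Griffin and Tewari \cite[Theorems 1.1 and 1.3]{GGT}.
\end{enumerate}

\end{document}
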